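\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,cite}
\usepackage{graphicx}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\MSpin}{M\mathrm{Spin}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mF}{\mathsf{F}}
\newcommand{\mJ}{\mathsf{J}}
\newcommand{\mL}{\mathsf{L}}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\mQ}{\mathsf{Q}}

\begin{document}

\begin{titlepage}
\thispagestyle{empty}
\bigskip
\begin{center}
{\Large Interacting Topological Insulators and Superconductors\\[2mm]
from Stacks of D-branes}\\
\vspace{1.5cm}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{2cm}

\begin{abstract}
The correspondence between D-brane charges and free topological insulators
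(TIs) and superconductors (TSCs) is extended to the cobordism classification
of interacting invertible phases. We let the Chan-Paton bundle of a stack of
branes depend on the symmetry background, and determine exactly which phases
the open string fermions then produce, in all ten symmetry classes and in
every dimension. They form a subgroup whose quotient is $\Z_2^r$, with $r$
given by an explicit generating function. Thus two copies of any interacting
phase are always a brane phase. In $d\leq 4$ spatial dimensions, two kinds of
stacks suffice, and exactly nine generators are missing. The derivation also
gives the interacting periodic table in closed form for all $d$, including
classes AI, AII, CI and CII.
\end{abstract}
\end{titlepage}

\newpage
\section{Introduction}

A gapped phase of fermions is called invertible when it can be cancelled by
stacking it with another phase. Topological insulators (TIs) and
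superconductors (TSCs) are the standard examples. Without interactions they
are classified by a K-theory group $\cK_d$, equal to $\Z$, $\Z_2$ or $0$, which
depends on the spatial dimension $d$ and on one of ten symmetry classes
\cite{SRFL}. Ryu and Takayanagi showed that for $d\leq4$ this table is
reproduced by D$p$-D$q$ systems, with $\cK_d$ the group of D$q$-brane charges
\cite{RT}. They asked which of these phases survive interactions, and which new
phases interactions create.

Both effects occur. Eight Majorana chains can be trivialized \cite{FK}, similar
reductions are found in every odd dimension \cite{MFM}, and in $d=3$ there are
phases with no counterpart in the free table \cite{WS}. The accepted
description of interacting invertible phases is a cobordism group $\cI_d$
\cite{KTTW,FH,Grady}. The map $\cK_d\to\cI_d$ is neither injective nor
surjective, so the charge of a single D$q$-brane does not label the
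interacting phases.

A stack of branes, however, carries more than its total charge. It has a
Chan-Paton bundle $E$, which can be tied to the symmetry background. We call
the resulting phases of the open string fermions \emph{brane phases}, and
write $\cB_d\subset\cI_d$ for the group they generate. In this paper we
determine $\cB_d$, $\cI_d$ and their quotient completely.

Let $p(a)$ be the number of partitions of $a$, with $p(0)=1$ and $p(-1)=0$.
Set $\mu(a)=p(a)-p(a-1)$ in classes BDI, D and DIII, and $\mu(a)=p(a)$ in the
other seven. Our results, valid for all ten classes and all $d\geq0$, are as
follows (Table \ref{result}).

\medskip\noindent
(i) \emph{Brane phases generate everything up to elements of order two:}
\begin{equation}\label{main}
\cI_d/\cB_d\cong\Z_2^{\,r_d},\qquad
r_d=f_{d+1}+
\begin{cases}
p\big(\tfrac{d+2}{4}\big)&\text{class C, } d\equiv2 \bmod 8,\\
0&\text{otherwise.}
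\end{cases}
\end{equation}
The integers $f_n$ are given by Eq.\ (\ref{count}). They count phases whose
partition function is a Stiefel-Whitney number. No free fermion, of any spin or
charge, gives a phase outside $\cB_d$.

\medskip\noindent
(ii) \emph{As abstract groups, $\cI_d\cong\cB_d\oplus\Z_2^{f_{d+1}}$, and}
\begin{equation}\label{closed}
\cB_d\cong
\begin{cases}
\displaystyle\bigoplus_{0\leq 2a<e}\big(\Z_{2^{e-2a}}\big)^{\mu(a)}
&\text{if $d$ is odd and $\cK_d\cong\Z$},\\[5mm]
\displaystyle\bigoplus_{0\leq 4a\leq d+\delta}(\cK_d)^{\mu(a)}&\text{otherwise.}
\end{cases}
\end{equation}
Here $\delta$ is listed in Table \ref{data}. The exponent is $e=(d+3)/2$ with
four exceptions. It is larger by one for BDI with $d\equiv1$ and DIII with
$d\equiv3$, and smaller by one for CII with $d\equiv1$ and CI with $d\equiv3$
(all mod 8).

\medskip\noindent
(iii) \emph{The phase of a single brane has order $2^e$ in the first case of
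(\ref{closed}). In the second case $\cK_d\to\cI_d$ is injective.} For $d\leq5$
the whole of $\cB_d$ is generated by a single brane and one further stack,
whose Chan-Paton bundle is the charge-two or spin-one representation.

\medskip
Parts of this picture were known. The groups $\cI_d$ and the map
$\cK_d\to\cI_d$ were computed for $d\leq3$ in \cite{FH}, and further low-degree
calculations are in \cite{low}. All-degree bordism groups are available for six
classes: D and A \cite{ABP,Stong}, BDI and DIII \cite{Pin}, AIII \cite{BG}, and
C \cite{Spinh}. Those works also show, in several of these classes, that
K-theory and Stiefel-Whitney numbers detect bordism, and our method descends
from theirs. For AI, AII, CI and CII we know of no all-degree result. The last
two were posed as Problem 10.8 by Buchanan and McKean \cite{Spinh} (see also
\cite{DK}). The orders in (iii) were predicted from sigma models in
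\cite{MFM}. Debray, Krulewski and Stehouwer computed the image of a
free-to-interacting map for a family of symmetry types modelled on finite
groups, and left its cokernel aside \cite{DKS}. Fermions in general
representations of a unitary symmetry were studied in \cite{CKTY}. What is new
here is the all-degree solution of the four remaining classes, and the exact
determination of $\cB_d\subset\cI_d$ for all ten.

We adopt two standard identifications from \cite{FH}: the definition
(\ref{Idef}) of $\cI_d$, and the formula (\ref{Zdef}) for the class of a massive
fermion. Neither is a theorem about general lattice Hamiltonians. Given them,
statements (i)--(iii) are proved below.

\begin{table}[t]
\begin{center}
\resizebox{\textwidth}{!}{
\begin{tabular}{|c|cccccccc|}\hline
$\mathrm{class}\backslash d$&0&1&2&3&4&5&6&7\\ \hline
A&$\Z$&0&$\Z^2$&0&$\Z^2$&0&$\Z^4$&0\\
AIII&0&$\Z_4$&0&$\Z_8\oplus\Z_2$&0&$\Z_{16}\oplus\Z_4$&0&$\Z_{32}\oplus\Z_8\oplus\Z_2^2$\\ \hline
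AI&$\Z$&0 [1]&0&0 [1]&$\Z^2$&0 [1]&$\Z_2^2$&$\Z_2^4$ [1]\\
BDI&$\Z_2$&$\Z_8$&0&0&0&$\Z_{16}$&0&$\Z_2^2$\\
D&$\Z_2$&$\Z_2$&$\Z$&0&0&0&$\Z^2$&0\\
DIII&0&$\Z_2$&$\Z_2$&$\Z_{16}$&0&0&0&$\Z_{32}\oplus\Z_2$\\
AII&$\Z$&0&$\Z_2$&$\Z_2^2$ [1]&$\Z^2$&0 [1]&0&0 [3]\\
CII&0&$\Z_2$&0&$\Z_2$ [2]&$\Z_2^2$&$\Z_{16}\oplus\Z_4$ [1]&0 [1]&0 [4]\\
C&0&0&$\Z^2$ [1]&0&$\Z_2^2$&$\Z_2^2$&$\Z^4$&0\\
CI&0&0 [1]&0&$\Z_4$ [1]&0 [1]&$\Z_2^2$ [2]&$\Z_2^2$&$\Z_{32}\oplus\Z_8\oplus\Z_2^2$ [1]\\ \hline
\end{tabular}}
\end{center}
\caption{\label{result}
The group $\cB_d$ of brane phases, followed by $[r_d]$ when $r_d\neq0$.
The full interacting classification is $\cI_d=\cB_d\oplus\Z_2^{r_d}$, except for
class C in $d=2$, where $\cB_2$ has index two in $\cI_2=\Z^2$.}
\end{table}

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|ccc|cc|c|}\hline
class&structure&$\Gamma$&$W$&$s$&$\delta$&$\mM_a$\\ \hline
A&$\mathrm{Spin}^c$&SO(2)&$V$&0&2&$\Sigma^{4a}\mC$\\
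AIII&$\mathrm{Pin}^c$&SO(2)$\times$O(1)&$V\oplus\ell$&1&0&$\Sigma^{4a}\mC\otimes\mP_1$\\ \hline
AI&$\mathrm{Pin}^{\tilde c-}$&O(2)&$V$&2&1&$\mL^{a+1}$\\
BDI&$\mathrm{Pin}^-$&O(1)&$\ell$&1&2&$\mP_{2a+1}$\\
D&Spin&1&0&0&3&$\mL^{a}$\\
DIII&$\mathrm{Pin}^+$&O(1)&$3\ell$&$-1$&2&$\mP_{2a}$\\
AII&$\mathrm{Pin}^{\tilde c+}$&O(2)&$V\oplus2\det V$&$-2$&1&$\mL^{a}$\\
CII&$\mathrm{Pin}^{h-}$&SO(3)$\times$O(1)&$V\oplus\ell$&$-3$&0&$\mP_{2a}$\\
C&$\mathrm{Spin}^h$&SO(3)&$V$&4&2&$\mL^{a+1}\otimes\mF$\\
CI&$\mathrm{Pin}^{h+}$&SO(3)$\times$O(1)&$V\oplus3\ell$&3&0&$\mP_{2a+3}$\\ \hline
\end{tabular}
\end{center}
\caption{\label{data}
Symmetry data of the ten classes. $V$ is the defining representation of SO(2),
O(2) or SO(3), with $V=0$ for BDI, D and DIII, and $\ell$ is the sign
representation of O(1). The modules $\mM_a$, taken without their free summands,
are derived in Sections 3 and 4. The value of $\delta$ for AIII plays no role.}
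\end{table}

\section{Stacks of D$q$-branes}

Fix a symmetry class, and let $\Gamma$ be its many-body symmetry group modulo
fermion parity (Table \ref{data}). A background on a spacetime $M$ is a
$\Gamma$-bundle together with a spin structure on $TM\oplus W$. The bordism
groups $\Omega_n$ of such backgrounds are the homotopy groups of
$MH=\MSpin\wedge X$, where $X$ is the Thom spectrum of $W-\mathrm{rk}\,W$ over
$B\Gamma$. These are the ten structures of \cite{FH}. The group of interacting
phases is
\begin{equation}\label{Idef}
\cI_d=[MH,\Sigma^{d+2}I_\Z]\cong\mathrm{Tors}\,\Omega_{d+1}\oplus\Z^{\mathrm{rk}\,\Omega_{d+2}},
\end{equation}
where $I_\Z$ is the Anderson dual of the sphere. Write $K=KU$ for the two
complex classes and $K=KO$ for the eight real ones. Then
$\cK_d=\pi_{2-d-s}K$.

From \cite{RT} we take the following fact. For $d\leq4$, the strings between
the D$p$-brane and a D$q$-brane of unit charge form the Dirac representative of
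the class, with mass proportional to the separation. (In class AI we use two
D$p$-branes, so that the fermions carry a conserved U(1) charge.) A stack of
$N$ D$q$-branes gives $N$ copies, and its gauge group contains an O($N$) acting
on the copy index. We treat this gauge field as a background. We set it equal
to the connection on a real bundle $E$, built from $TM$ and representations of
$\Gamma$ by sums, tensor products and exterior powers.

Moving the stack through the D$p$-brane reverses the mass. The ratio of the two
fermion determinants is the exponentiated $\eta$-invariant, or the mod 2 index,
of the Dirac operator coupled to $E$ \cite{Witten}. For branes of charge
$x\in\cK_d$, its class in $\cI_d$ is \cite{FH}
\begin{equation}\label{Zdef}
Z_{x,E}:\quad MH\xrightarrow{\ \varphi_E\ }\Sigma^{-s}K\xrightarrow{\ x\ }
\Sigma^{d-2}K\longrightarrow\Sigma^{d+2}I_\Z .
\end{equation}
The index map $\varphi_E$ is the product of three factors: the
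Atiyah-Bott-Shapiro orientation of $\MSpin$, the class
$\lambda:X\to\Sigma^{-s}K$ of the fermion of smallest charge, and $E$. The last
arrow is the Anderson self-duality of $K$ \cite{Anderson}. By definition,
$\cB_d$ is generated by the $Z_{x,E}$. Only the $p$-$q$ fermions enter this
definition, and we do not claim that every stack is a stable string vacuum. For
$d>4$, where \cite{RT} give no brane configuration, (\ref{Zdef}) refers to the
same twisted Dirac fermions.

It is convenient to pass to the dual group
$\Lambda_d=\pi_{d+2}(MH;\QZ)$, an extension of
$\mathrm{Tors}\,\Omega_{d+1}$ by $\Omega_{d+2}\otimes\QZ$. Its character group
is the profinite completion of $\cI_d$. Self-duality of $K$ shows that the
annihilator of $\cB_d$ is
\begin{equation}
N_d=\{z\in\Lambda_d\ :\ \varphi_E(z)=0\text{ for all }E\}.
\end{equation}
If $N_d$ is finite, then $\cI_d/\cB_d$ is its dual. We now reduce $N_d$ to a
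calculation in connective K-theory, in three steps.

First, \emph{the maps $\lambda V^k$, $k\geq0$, are jointly injective on
$KO_*(X;\QZ)$}. For a finite complex $X'$, Anderson duality gives
$KO_m(X';\QZ)=\mathrm{Hom}(KO^{m+4}(X'),\QZ)$. The Atiyah-Segal theorem
\cite{AS} identifies the inverse system formed by $KO^*$ of the skeleta of $X$
with the quotients of the equivariant group $KO^*_\Gamma(W)$ by powers of the
augmentation ideal. So an element of $KO_*(X;\QZ)$ is determined by its pairing
with $KO^*_\Gamma(W)$. By Karoubi's theorem \cite{Karoubi}, this group is the
K-theory of graded $\Gamma$-equivariant Clifford modules for $W$. Such modules
split into blocks, labelled by a charge $1,3,5,\ldots$ or a spin
$\frac12,\frac32,\ldots$. If $V=0$ there is only one block. The lowest block
contributes $\pi_*K\cdot\lambda$. Tensoring with $V$ and projecting onto the
highest charge or spin is an equivalence from each block to the next. By
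induction the classes $x\lambda V^k$ generate $KO^*_\Gamma(W)$, which proves the
claim.

Second, \emph{neither $N_d$ nor $\Omega_*$ has odd torsion}. If $\Gamma$ has a
factor O(1), then $X$ is trivial at odd primes. Otherwise $H_*(X;\Z[\frac12])$
is free and lies in even degrees. The Atiyah-Hirzebruch spectral sequences for
$\MSpin_*(X)$ and $KO_*(X)$ then collapse at odd primes, which gives the
statement about $\Omega_*$. Let $\pi^\omega$ be the $KO$-Pontryagin classes of
the spin bundle, indexed by partitions $\omega$. They are integer polynomials
in exterior powers of $TM\oplus W$, so they are allowed in $E$. The
Hattori-Stong theorem \cite{Stong} says that, at odd primes, all integrality
relations among Pontryagin numbers come from the $\pi^\omega$. Equivalently, the
$\pi^\omega$ are jointly injective on the odd part of $\pi_*(\MSpin;\QZ)$. They
are then jointly injective on the associated graded of the skeletal
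filtration, and hence as maps $\MSpin_*(X;\QZ)\to KO_*(X;\QZ)$ at odd primes.
The first step finishes the argument.

Third, we work at the prime 2, and complete spectra there without further
comment. Let $T_c=KO\langle4c-2\rangle$ be the cover of $KO$ with no homotopy
below degree $4c-2$. For even $c$ it is $\Sigma^{4c}ko$. The
Anderson-Brown-Peterson theorem \cite{ABP} states that
\begin{equation}\label{abp}
\MSpin\simeq\bigvee_{\omega\not\ni1}T_{|\omega|}\ \vee\ (\text{suspensions of }H\Z_2),
\end{equation}
where the map to $T_{|\omega|}$ lifts $\pi^\omega$. The map
$T_c\wedge X\to KO\wedge X$ inverts the Bott element $\beta\in\pi_8ko$. By the
first step, if $z\in N_d$, then each component of $z$ in
$\pi_*(T_{|\omega|}\wedge X;\QZ)$ is killed by a power of $\beta$. Conversely,
every map $\Sigma^kH\Z_2\to K$ is null, since $H\Z_2$ is K-theory acyclic. So
every class that comes from a map $\Sigma^kH\Z_2\to MH$ lies in $N_d$. We will
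show that all $\beta$-torsion classes are of this kind. This determines $N_d$.
It also shows that $N_d$ is killed by \emph{every} map from $MH$ to a suspension
of $KO$. Hence $\cB_d$ contains the phase of any massive Dirac operator, as
claimed in (i).

It remains to decompose the $ko$-modules $T_c\wedge X$. Let $\cA_1$ be the
algebra generated by $\Sq^1$ and $\Sq^2$. A $ko$-module $Y$ has a cohomology
$\cA_1$-module $\mM(Y)$, with $\mM(ko)=\Z_2$ and
$\mM(Y\wedge X)=\mM(Y)\otimes H^*X$. We write $\simeq$ for isomorphism of
$\cA_1$-modules up to free summands. By the Adams-Margolis theorem \cite{AM}, a
map of bounded-below modules is such an equivalence if it is an isomorphism on
the homology of both $Q_0=\Sq^1$ and $Q_1=\Sq^1\Sq^2+\Sq^2\Sq^1$.

We use the following \emph{splitting criterion}. Suppose that
$\mM(Y)\cong\bigoplus_k\mM(B_k)\oplus(\text{free})$ for finite $ko$-modules
$B_k$, finitely many in each range of degrees, and that
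\begin{equation}\label{crit}
\mathrm{Ext}^{i,i-1}_{\cA_1}\big(\mM(B_l),\mM(B_k)\big)=0
\qquad\text{for all $k,l$ and all $i\geq2$}.
\end{equation}
Then $Y$ is the wedge of the $B_k$ and of one $H\Z_2$ for each free summand.
Indeed, (\ref{crit}) says that the projection $\mM(Y)\to\mM(B_k)$ supports no
differential in the $ko$-module Adams spectral sequence \cite{BL}. It is
therefore induced by a map $B_k\to Y$. Projections onto free summands are
induced by maps from $H\Z_2$, because $\cA_1$ is injective over itself. The
wedge of all these maps is a cohomology isomorphism. The same injectivity lets
us split off the $H\Z_2$ summands of any $Y$, with no hypothesis.

\section{Complex case}

The quantum Hall effect (class A, $d=2$) shows what a Chan-Paton bundle adds.
Here $\cI_2=\Z^2$ consists of the integer invariants of spin$^c$ four-manifolds.
It is generated by the signature $\sigma$ and by
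$\mathrm{ind}_1=(c_1^2-\sigma)/8$. A fermion of charge $q$ has index
$\mathrm{ind}_q=(q^2c_1^2-\sigma)/8$, so a single D$q$-brane gives only
$\mathrm{ind}_1$. Two branes with $E=V$ carry fermions of charges $3$ and $-1$,
and give $\mathrm{ind}_3+\mathrm{ind}_1$. Since
$\sigma=\mathrm{ind}_3-9\,\mathrm{ind}_1$, the two configurations generate
$\cI_2$. In particular they produce the $E_8$ state, whose invariant is
$\sigma$.

For general $d$ we need the modules
\begin{equation}
\mJ=\cA_1/\cA_1\Sq^3,\qquad \mL=\Sigma^2\mJ,\qquad
\mC=\mM(ku)=\cA_1\otimes_{\mathcal{E}}\Z_2 ,
\end{equation}
where $\mathcal{E}$ is the exterior algebra on $Q_0$ and $Q_1$. The module
$\mJ$ has one class in each of the degrees $0,\ldots,4$, and both of its $Q_i$
homologies are generated by the class $\Sq^2$. It is standard that
$\mL\otimes\mL\simeq\Sigma^8\Z_2$ and $\mM(T_c)\simeq\mL^c$
\cite{ABP,Bruner}. Over $\mathcal{E}$, $\mJ$ is the sum of $\Sigma^2\Z_2$ and a
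free module. Hence $\mL\otimes\mC\simeq\Sigma^4\mC$.

In class A, $H^*X=\Z_2[c_1]\,U$, where $U$ is the Thom class, and
$\Sq^2(c_1^kU)=(k+1)c_1^{k+1}U$. Thus $H^*X=\bigoplus_{k\geq0}\Sigma^{4k}\mC$.
The Ext groups in (\ref{crit}) reduce to those of $\mathcal{E}$ between trivial
modules in even degrees, and these vanish in odd stems. So $T_c\wedge X$ is the
wedge of the $\Sigma^{4(c+k)}ku$ and of copies of $H\Z_2$. The number of pairs
$(\omega,k)$ with $1\notin\omega$ and $|\omega|+k=a$ is $p(a)$. We recover the
known splitting of $MH$, with $p(a)$ copies of $\Sigma^{4a}ku$ \cite{Stong}.
These have no $\beta$-torsion with $\QZ$ coefficients. Each contributes $\Z$ to
$\cI_d$ when $d$ is even and $4a\leq d+2$.

For class AIII we smash this result with $\Sigma^{-1}\RP^\infty$. The group
$\pi_{2k-1}(ku\wedge\RP^\infty)$ is $\Z_{2^k}$, the even groups vanish, and the
Bott map is injective \cite{BG}. So there is again no $\beta$-torsion outside
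the $H\Z_2$ summands. For odd $d$ the $a$-th summand contributes a cyclic group
of order $2^{(d+3)/2-2a}$. This gives (\ref{main}) and (\ref{closed}) for both
complex classes.

\section{Real case}

Two more modules are needed. Let $\mF$ be the desuspension of the augmentation
ideal of $\cA_1$. It has generators $y_0,y_1$ in degrees $0,1$, with relations
\begin{equation}\label{Frel}
\Sq^1y_0=0,\qquad \Sq^2y_1=\Sq^3y_0 .
\end{equation}
Its $Q_0$ homology is generated by $y_0$, and its $Q_1$ homology by
$\Sq^1y_1+\Sq^2y_0$. Tensoring with $\mF$ takes the desuspended syzygy of a
module, so $\mF$ is invertible. Let $\mQ=\cA_1/(\Sq^1,\Sq^2\Sq^3)$, with classes
in degrees $0,2,3$. Since $\cA_1\Sq^3\cong\Sigma^3\mQ$, we have
$\mL\otimes\mF\simeq\Sigma^4\mQ$.

Let $\Phi$ be the fiber of $ko\to H\Z_2$. Put $T'_c=\Sigma^{4c}\Phi$ for even
$c$, and $T'_c=KO\langle4c\rangle$ for odd $c$. Then
$\mM(T'_c)\simeq\mL^c\otimes\mF$. The criterion (\ref{crit}) holds for the
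family $\{T_c\}$, and separately for the family $\{T'_c\}$. In either family the
relevant Ext group is that of an integer power of $\mL$. In positive filtration
this is the chart of $ko$ or $ko\langle2\rangle$ shifted by a multiple of 8,
which is empty in stem $-1$.

Class D is settled by (\ref{abp}). We turn to AI and AII, where
$H^*X=\Z_2[w_1,w_2]\,U$. In both classes $\Sq^1U=w_1U$, while
\begin{equation}
\Sq^2U=w_2U\quad(\text{AI}),\qquad \Sq^2U=(w_2+w_1^2)U\quad(\text{AII}).
\end{equation}
The operators $Q_i$ act in the same way in the two classes. One finds
\begin{gather}
Q_0(w_1^iw_2^jU)=(i+j+1)\,w_1^{i+1}w_2^jU,\\
Q_1U=(w_1^3+w_1w_2)U,\qquad Q_1(w_1U)=w_1^2\,w_2U,\qquad Q_1(w_2U)=0 .
\end{gather}
The operator $Q_1$ is linear over $\Z_2[w_1^2,w_2^2]$, and $U$, $Q_1U$, $w_1U$,
$w_2U$ form a basis over this ring. It follows that both homologies have the
basis $w_2^{2k+1}U$, $k\geq0$.

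In class AI, $\Sq^3U=0$. So $U$ defines a map from $\mJ$, whose middle class
goes to $w_2U$. The class $w_2^3U$ is killed by $\Sq^1$ and $\Sq^2$. In class
AII the roles are exchanged. There $w_2U$ is killed by $\Sq^1$ and $\Sq^2$,
while $\Sq^2(w_2^2U)=w_2^3U$ and $\Sq^3(w_2^2U)=0$. Multiplication by $w_2^4$
commutes with $\cA_1$. Multiplying these maps by its powers, we reach each
basis class $w_2^{2k+1}U$ exactly once. The Adams-Margolis theorem gives
\begin{equation}\label{O2}
H^*X_{\rm AI}\simeq\Sigma^{-2}\bigoplus_{k\geq0}\mL^{k+1},\qquad
H^*X_{\rm AII}\simeq\Sigma^{2}\bigoplus_{k\geq0}\mL^{k}.
\end{equation}
(Related calculations for untwisted classifying spaces are in \cite{BrG}.)

In class C, $H^*X$ is the ideal generated by $U=w_3$ in $\Z_2[w_2,w_3]$, with
$U$ placed in degree zero. Here
\begin{equation}
Q_0(w_2^iw_3^j)=i\,w_2^{i-1}w_3^{j+1},\qquad
Q_1(w_2^iw_3^j)=(i+j)\,w_2^iw_3^{j+1}.
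\end{equation}
The $Q_0$ homology has the basis $w_2^{2k}U$, and the $Q_1$ homology has the
basis $w_2^{2k+1}U$. The class $U$ generates a copy of $\mQ$, which accounts for
$U$ and $w_2U$. Next, send $y_0\mapsto w_2^2U$ and $y_1\mapsto w_2w_3U$. This
respects (\ref{Frel}), since both sides of the second relation go to
$w_2^2w_3U$. The two homology generators of $\mF$ go to $w_2^2U$ and $w_2^3U$.
Multiplying again by powers of $w_2^4$, we obtain
\begin{equation}\label{SO3}
H^*X_{\rm C}\simeq\bigoplus_{l\geq0}\Sigma^{8l}\big(\mQ\oplus\Sigma^4\mF\big)
\simeq\Sigma^{-4}\bigoplus_{k\geq0}\mL^{k+1}\otimes\mF .
\end{equation}

We tensor (\ref{O2}) and (\ref{SO3}) with $\mL^{|\omega|}$ and apply the
splitting criterion. Apart from copies of $H\Z_2$, the spectrum $\Sigma^sMH$ is
then the wedge over $a\geq0$ of $\mu(a)$ copies of
\begin{equation}\label{even}
T_a\ \ (\text{D, AII}),\qquad T_{a+1}\ \ (\text{AI}),\qquad T'_{a+1}\ \ (\text{C}).
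\end{equation}
For class C this agrees with \cite{Spinh}. Put $m=d+1+s$. The summand $T_c$
contributes $\cK_d$ to $\cI_d$ if $4c\leq m+2$, and zero otherwise. For $T'_c$
the condition is $4c\leq m+1$. These conditions give the values of $\delta$ in
Table \ref{data}.

A cover of $KO$ has no $\beta$-torsion with $\QZ$ coefficients. The spectrum
$\Phi$ has exactly one nonzero such class, because $\pi_0\Phi$ is the subgroup
$2\Z$ of $\pi_0ko$. It is the element of order two in $\pi_0\Phi\otimes\QZ$,
and it comes from the map $\Sigma^{-1}H\Z_2\to\Phi$. In class C the copies of
$\Phi$ occur for odd $a$ and start in degree $4a$ of $MH$. They therefore add
$\Z_2^{p(a)}$ to $N_d$ when $d+2=4a$. This is the extra term in (\ref{main}).
In those dimensions the summands (\ref{even}) contribute a free abelian group,
so passing to a subgroup of finite index does not change (\ref{closed}).

Four classes remain: BDI, DIII, CI and CII. Let $\mP_0$ be the span of $t^i$,
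$i\geq-1$, in the Laurent ring on a class $t$ of degree one. Let $\mP_j$ be
$\mF^j\otimes\mP_0$ with its free summands removed. Then
$\mP_1=\widetilde H^*\RP^\infty$ and $\mP_{j+4}=\Sigma^8\mP_j$ \cite{Bruner}. We
have
\begin{gather}
H^*X_{\rm BDI}=\Sigma^{-1}\mP_1,\qquad H^*X_{\rm DIII}=\Sigma\mP_0,\\
X_{\rm CI}=X_{\rm C}\wedge X_{\rm DIII},\qquad
X_{\rm CII}=X_{\rm C}\wedge X_{\rm BDI}.
\end{gather}

We claim that $\mL\otimes\mP_j\simeq\mP_{j+2}$ (cf.\ \cite{Bruner}). The
augmentation ideal contains $\cA_1\Sq^1$, with quotient
$\Sigma^2\cA_1/\cA_1\Sq^2$. Now $\cA_1\Sq^1$ has no $Q_1$ homology and $\mP_j$
has no $Q_0$ homology, so their tensor product is free. Therefore
$\mP_{j+1}\simeq\Sigma(\cA_1/\cA_1\Sq^2)\otimes\mP_j$. Taking one more syzygy
and using $\cA_1\Sq^2\cong\mL$ proves the claim.

We now smash (\ref{abp}), or the class C splitting, with $X_{\rm BDI}$ or
$X_{\rm DIII}$, and split off the copies of $H\Z_2$. What is left of
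$\Sigma^sMH$ is a wedge of $ko$-modules $Y_j$ with $\mM(Y_j)=\mP_j$. There are
$\mu(a)$ of them for each $a$, with $j$ as in Table \ref{data}.

The Adams chart of $\mP_0$ is known from $\mathrm{Pin}^+$ bordism \cite{Pin}.
For each $k\geq0$ it has a tower in filtrations $0,\ldots,4k$ of stem $8k-1$,
and a tower in filtrations $0,\ldots,4k+3$ of stem $8k+3$. It also has single
classes in stems $8k+1$ and $8k+2$, in filtrations $4k+1$ and $4k+2$.
Multiplication by $h_1$ takes the first single class to the second, and the
second to the top of the next tower. Multiplication by the class that detects
$\beta$ is injective, by Adams periodicity. Since $\mP_j$ is a $j$-th syzygy,
its chart is the part of this one in filtration at least $j$.

The only possible differentials go from stem $8k+3$ to stem $8k+2$. They
vanish, because $h_1$ annihilates the source and does not annihilate the
target. So $\beta$ is injective on $\pi_*Y_j$, and the nonzero homotopy groups
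are
\begin{equation}\label{odd}
\begin{aligned}
\pi_{8k-1}Y_j&=\Z_{2^{4k+1-j}}\quad(j\leq4k),&
\pi_{8k+1}Y_j&=\Z_2\quad(j\leq4k+1),\\
\pi_{8k+3}Y_j&=\Z_{2^{4k+4-j}}\quad(j\leq4k+3),\qquad&
\pi_{8k+2}Y_j&=\Z_2\quad(j\leq4k+2).
\end{aligned}
\end{equation}
These groups are finite, so there is no $\beta$-torsion with $\QZ$
coefficients either. Reading (\ref{odd}) in degree $m=d+1+s$ gives the stated
values of $e$ and $\delta$.

We have now shown, in all ten classes, that $N_d$ consists of the classes from
the $H\Z_2$ summands and from $\Phi$. Let $f_n$ be the number of summands
$\Sigma^nH\Z_2$ in $MH$. The projection onto such a summand is a mod 2
cohomology class, hence a polynomial in Stiefel-Whitney classes. The dual phase
is the sign given by the corresponding characteristic number.

To find $f_n$ we compare Poincar\'e series. By (\ref{abp}), $H^*\MSpin$ is
induced from an $\cA_1$-module. Dividing the series of $H^*B\mathrm{Spin}$ by
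that of $H^*ko$ shows that this module has the series
$n(t)=\prod(1-t^i)^{-1}$, where $i\geq8$ and $i\neq2^k\pm1$. Hence
\begin{equation}\label{count}
\sum_nf_nt^n=\frac{n(t)\,h_\Gamma(t)-t^{-s}\sum_{a\geq0}\mu(a)\,h(\mM_a)}
{(1+t)(1+t^2)(1+t^3)} .
\end{equation}
Here $h_\Gamma$ is the series of $B\Gamma$. It has a factor $(1-t^i)^{-1}$ for
$i=1$ from O(1), $i=2$ from SO(2), $i=1,2$ from O(2), and $i=2,3$ from SO(3).
The series $h(\mM_a)$ follow from the periodicities above and from
\begin{gather*}
h(\mC)=1+t^2,\qquad h(\mL)=t^2+t^3+t^4+t^5+t^6,\\
h(\mF)=1+t+2t^2+t^3+t^4+t^5,\qquad h(\mL\otimes\mF)=t^4+t^6+t^7,\\
h(\mP_0)=\frac{t^{-1}}{1-t},\qquad h(\mP_1)=\frac{t}{1-t},\qquad
h(\mC\otimes\mP_1)=h(\mC)\,h(\mP_1),\\
h(\mP_2)=\frac{t^2}{1-t}+t^3+t^5+t^6,\qquad h(\mP_3)=\frac{t^3}{1-t}+t^6+t^7 ,
\end{gather*}
where free summands are omitted and the $\mP_j$ are as described in
\cite{Bruner}. Through order $t^8$, (\ref{count}) vanishes except for
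\begin{equation}
\begin{aligned}
\text{AI}:&\ \ t^2+t^4+t^6+t^8,&\text{AII}:&\ \ 1+t^4+t^6+3t^8,\\
\text{CI}:&\ \ t^2+t^4+t^5+2t^6+t^8,\qquad&\text{CII}:&\ \ 1+2t^4+t^6+t^7+4t^8 .
\end{aligned}
\end{equation}
This completes (i), (ii) and Table \ref{result}. For $d\leq3$ the resulting
groups $\cI_d$ agree with \cite{FH}.

Finally we prove (iii). First consider A, AI, AII and C, and look at the
summand $ko\wedge X$ of $MH$. Let $B_k$ be its $k$-th piece other than the
copies of $H\Z_2$. Rationally, $B_k$ is generated over $ko$ in degrees at most
$4k+2$. The Chern character of $u=V-\mathrm{rk}\,V$ starts in degree four, so
$\lambda u^l$ vanishes rationally on $B_k$ when $l>k$. The $ko$-linear maps
$B_k\to\Sigma^{-s}K$ form a torsion-free group, because $B_k[\beta^{-1}]$ is
$\Sigma^{-s}K$. Therefore
\begin{equation}\label{tri}
\lambda u^l\big|_{B_k}=0\qquad(l>k).
\end{equation}
This remains true after smashing with the O(1) factor, which covers AIII, CI
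and CII. For BDI, D and DIII there is only the piece $B_0$, and $V=0$.

By (\ref{tri}) and the joint injectivity of Section 2, $\varphi_1$ alone is
injective on the contribution of the $a=0$ summand to $\Lambda_d$. In the first
case of (\ref{closed}), this contribution is $\Z_{2^e}$, and $2^e$ is also the
exponent of $\cB_d$. So a brane of unit charge has order exactly $2^e$. In the
second case the contribution is the full dual of $\cK_d$, so $\cK_d\to\cI_d$ is
injective.

For $d\leq5$ we may replace $\MSpin$ by $ko$ in $\Lambda_d$, since
$\MSpin\to ko$ has a 7-connected fiber. The pieces $B_k$ with $k\geq2$ are also
7-connected. By (\ref{tri}), the common kernel of $\varphi_1$ and $\varphi_V$ is
then $N_d$. The same argument applies at odd primes, where $ko\wedge X$ is a
wedge of suspensions of $ko$. Hence the $Z_{x,1}$ and $Z_{x,V}$ generate
$\cB_d$. No fermion of higher Lorentz spin is needed in this range. For larger
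$d$, our generators also use bundles $E$ built from $TM$.

\section{Boundary of TIs/TSCs}

A boundary is made by bending the D$p$-brane until it meets the stack
\cite{RT}. The massless fermions at the intersection are coupled to $E$, and
their anomaly is the bulk phase $Z_{x,E}$ \cite{Witten}. Thus $\cB_d$ is exactly
the group of anomalies that such intersections can carry. By (iii), the
intersection with $2^e$ branes is anomaly free in the first case of
(\ref{closed}), although its K-theory charge is nonzero.

In the range $d\leq4$ of the brane construction, Table \ref{result} shows that
$\cI_d/\cB_d$ has nine generators in total. They are listed in Table
\ref{missing}. The phases themselves are familiar \cite{WS,FH,low}. The point
of the table is that these, and only these, generators stay out of reach when
arbitrary Chan-Paton bundles are allowed.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
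$d$&class&invariant&detected on\\ \hline
1&AI, CI&$w_1^2$ (Haldane chain)&$\RP^2$\\
2&C&$\sigma$ ($E_8$ state)&$\CP^2$\\
3&AII, CII&$w_1^4$&$\RP^4$\\
3&AI, CI, CII&$w_2^2$&$\CP^2$\\
4&CI&$w_2w_3$&SU(3)/SO(3)\\ \hline
\end{tabular}
\end{center}
\caption{\label{missing}
Generators of $\cI_d/\cB_d$ for $d\leq4$. In this table the $w_i$ are the
Stiefel-Whitney classes of spacetime.}
\end{table}

To identify them, note first that $\cB_d=0$ for the entries with $d=1$ and
$d=4$, and for AI with $d=3$. There it is enough to observe that the listed
manifold admits the required structure and has a nonzero invariant.

For class C in $d=2$, a single brane gives the index
$\nu=(p_1(V)-\sigma)/4$. The stack with $E=V$ gives
$3\nu+2p_1(V)=11\nu+2\sigma$. So $\cB_2$ is generated by $\nu$ and $2\sigma$.
The $E_8$ state is missing, although it was a brane phase in class A.

In $d=3$, the spin structure on $TM\oplus W$ expresses all Stiefel-Whitney
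classes of the $\Gamma$-bundle through those of $TM$. The only independent
numbers are then $w_1^4$ and $w_2^2$. In class CII we have $r_3=2$, so both are
missing. In class AII, the two generators of $\cB_3$ restrict on orientable
manifolds to $(-1)^{\mathrm{ind}_1}$ and
$(-1)^{\mathrm{ind}_1+\mathrm{ind}_3}=(-1)^\sigma$. These are independent. So
$(-1)^{w_1^4}$, which is trivial on orientable manifolds and nontrivial on
$\RP^4$, is not in $\cB_3$. In class CI, $\cB_3=\Z_4$ is generated by a phase
equal to $(-1)^\nu$ on orientable manifolds. On $\CP^2$ with
$V=\mathcal{O}(1)\oplus\mathbb{R}$ we have $\nu=0$ and $w_2^2=1$, so
$(-1)^{w_2^2}$ is not in $\cB_3$.

\section{Conclusions}

Our main conclusion is that the correspondence between D-branes and TIs/TSCs
extends to interacting invertible phases, with an exactly known defect. Once
Chan-Paton bundles are included, brane phases form the subgroup (\ref{closed})
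of the interacting classification, and the quotient is the elementary abelian
2-group (\ref{main}). This holds in all ten classes and in every dimension.
Along the way we obtained the bordism groups of classes AI, AII, CI and CII in
all degrees.

The free periodic table is still visible in the answer. Each nonzero entry is
repeated a number of times governed by partitions, and the integer entries in
odd $d$ are cut down to finite cyclic groups. Where the free table has a zero,
every interacting phase is a Stiefel-Whitney sign.

We have treated the gauge field on the D$q$-branes as a background. Our result
shows that no choice of that background, of the kind defined in Section 2,
yields the phases in Table \ref{missing}. Whether all of them arise once this
gauge field is dynamical, as in a parton construction, is a question that we
have not settled.

\end{document}
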